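\documentclass[oneside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qn}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\car}{\curvearrowright}
\newcommand{\boxprod}{\mathbin{\square}}
\DeclareMathOperator{\asi}{asi}

\title{Asymptotic separation index one and hyperfiniteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a free Borel action of a finitely presented group is hyperfinite if its asymptotic separation index is at most one. This answers a question of Weilacher for these actions. We also show that a locally finite Borel graph has toast iff its product with a ray has index at most one. Consequently, a positive answer to the question of Conley--Jackson--Marks--Seward--Tucker-Drob on the possible values of the index would answer Weilacher's question in full. Both questions remain open in general.
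\end{abstract}
\maketitle

Throughout, all graphs are simple and locally finite, and $r$ denotes a positive integer.

\section{Introduction}

Let $G$ be a Borel graph on a standard Borel space $X$, with path metric $\rho$ and connectedness relation $E_G$. We call $G$ \textbf{hyperfinite} if $E_G$ is an increasing union of Borel equivalence relations with finite classes.

The \textbf{$r$-components} of a function $c$ on $X$ are the components of the graph which joins distinct $x$ and $y$ when $\rho(x,y)\le r$ and $c(x)=c(y)$. We say that $c$ is \textbf{$r$-separated} if all of its $r$-components are finite. The \textbf{asymptotic separation index} $\asi(G)$ is the least $s$ such that for every $r$ there is a Borel $r$-separated function $X\to\{0,\dots,s\}$. It is $\infty$ if there is no such $s$. For a Borel action of a finitely generated group, these terms refer to the Schreier graph. The index does not depend on the finite generating set.

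The index was introduced in \cite{CJMST23}, and its finiteness is now a standard hypothesis in Borel combinatorics. For example, it gives a Borel version of the Lov\'asz Local Lemma \cite{BW23}. Two basic questions about it are open (see \cite[Section 1]{GHZ}). The first is from \cite{CJMST23}:

\begin{qn}\label{qn-gap}
If $\asi(G)$ is finite, is $\asi(G)\le 1$?
\end{qn}

The second is due to Weilacher \cite{Wei21}, and is open already when the index is one:

\begin{qn}\label{qn-hyp}
If $\asi(G)$ is finite, is $G$ hyperfinite?
\end{qn}

Both have a positive answer when $G$ has finite asymptotic dimension \cite{CJMST23}. Gao, Hu and Zou answered both for graphs generated by finitely many commuting functions \cite[Theorem 1.4]{GHZ}, extending an observation of Greb\'ik and Higgins for one function. They also deduced from work of Naryshkin and Vaccaro \cite{NV} that Question~\ref{qn-hyp} has a positive answer when $E_G$ is treeable \cite[Theorem 1.7]{GHZ}.

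We do not settle either question in full. We settle the index one case of Question~\ref{qn-hyp} for a large class of group actions, with no assumption on dimension, growth or treeability:

\begin{thm}\label{main-hyp}
Let $\Gamma\car X$ be a Borel action of a finitely generated group with asymptotic separation index at most $1$. Suppose that one of the following holds:
\begin{enumerate}
\item $\Gamma$ is finitely presented and every stabilizer is finitely generated;
\item $\Gamma$ is a direct product of two infinite groups and the action is free.
\end{enumerate}
Then the action is hyperfinite.
\end{thm}

This covers groups of infinite asymptotic dimension, such as Thompson's group $F$ and $(\Z\wr\Z)\times\Z$.

For one-ended groups more is true. A toast is a nested family of finite sets with well-separated boundaries (Definition~\ref{def-toast}), and having toast implies both hyperfiniteness and index at most one.

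\begin{thm}\label{main-toast}
Let $\Gamma$ be either one-ended and finitely presented, or a direct product of two infinite finitely generated groups. Fix a finite generating set. There is an $r_0$ such that for every free Borel action $\Gamma\car X$:
\begin{enumerate}
\item if there is a Borel $r_0$-separated function $X\to\{0,1\}$, then the action is hyperfinite;
\item the action has index at most $1$ iff it has toast.
\end{enumerate}
\end{thm}

So for these groups, a single coloring at a single scale witnesses hyperfiniteness.

Our last result concerns arbitrary Borel graphs, and it links the two questions. Write $G\boxprod\N$ for the Cartesian product of $G$ with the ray $0,1,2,\dots$.

\begin{thm}\label{main-ray}
A Borel graph $G$ has toast iff $\asi(G\boxprod\N)\le 1$. Consequently, Question~\ref{qn-gap} has a positive answer iff every Borel graph of finite index has toast. In that case Question~\ref{qn-hyp} has a positive answer as well.
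\end{thm}

All three theorems come from showing that the $r$-components of a two-coloring are arranged in a tree. This idea is adapted from the proof that finitely presented groups of asymptotic dimension one are virtually free \cite{FW07, Gen08}. Working with cycles modulo $2$ follows Tim\'ar \cite{Tim07}. Here the $r$-components have no uniform bound on their size, so the tree puts no restriction on the group. It restricts the orbit equivalence relation instead.

\section{Background}

For this section, fix a Borel graph $G$ on $X$ with path metric $\rho$. We write $B_r(A)$ for the set of points within distance $r$ of $A$.

The finite subsets of $X$ form a standard Borel space. By the Lusin--Novikov theorem, quantifiers over the finite subsets of a $G$-component preserve Borelness, and we use this without comment. We also fix a Borel linear order on $X$.

The following notion is due to Gao, Jackson, Krohne and Seward (see \cite{GJKS24}).

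\begin{defn}\label{def-toast}
An \textbf{$r$-toast} for $G$ is a Borel family $\T$ of nonempty finite sets, each contained in a component of $G$, such that:
\begin{enumerate}
\item[(T1)] every finite subset of a component of $G$ is contained in a member of $\T$;
\item[(T2)] for distinct $A,B\in\T$, we have $\rho(A,B)>r$, or $B_r(A)\subseteq B$, or $B_r(B)\subseteq A$.
\end{enumerate}
We say that $G$ \textbf{has toast} if it has an $r$-toast for every $r$.
\end{defn}

We include the proof of the following standard fact.

\begin{prop}\label{toast-basic}
If $G$ has an $r$-toast for some $r$, then $G$ is hyperfinite. If $G$ has toast, then $\asi(G)\le 1$.
\end{prop}
\begin{proof}
Let $\T$ be an $r$-toast. Put $x\mathrel{F_n}y$ if $x=y$ or some member of $\T$ of size at most $n$ contains both. Members of $\T$ which meet are nested, so $F_n$ is a Borel equivalence relation with finite classes. These relations increase, and their union is $E_G$ by (T1).

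Now let $\T$ be a $3r$-toast, and let $U=\bigcup_{A\in\T}(B_r(A)\setminus A)$. We show that the indicator function of $U$ is $r$-separated. By (T2), the sets $B_r(A)\setminus A$ for distinct $A\in\T$ are more than $r$ apart, so each $r$-component in $U$ lies in one of them. A step of length at most $r$ from a member $A$ of $\T$ to its complement lands in $U$. Hence an $r$-component outside $U$ which meets $A$ is contained in $A$, and it meets some $A$ by (T1).
\end{proof}

The graph $G$ has \textbf{finite Borel asymptotic dimension} if there is an $s$ such that for every $r$, some Borel function $X\to\{0,\dots,s\}$ has $r$-components of uniformly bounded diameter. We will use the following theorem.

\begin{thm}[{\cite[Theorem 7.3]{CJMST23}}]\label{union}
Let $G_0\subseteq G_1\subseteq\cdots$ be Borel graphs on $X$, each of finite Borel asymptotic dimension. Then $\bigcup_n E_{G_n}$ is hyperfinite.
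\end{thm}

The next proposition is a special case of \cite[Theorem 1.7]{GHZ}, which rests on \cite{NV}. We give a short proof for our setting.

\begin{prop}\label{treeable}
Suppose that $\asi(G)<\infty$ and that $E_G=E_T$ for some acyclic Borel graph $T$ on $X$. Then $G$ is hyperfinite.
\end{prop}
\begin{proof}
Let $s=\asi(G)$. For $n\ge1$, let $T_n$ consist of the edges $\{x,y\}$ of $T$ with $\rho(x,y)\le n$. These graphs increase to $T$. By Theorem~\ref{union}, it is enough to show that each $T_n$ has finite Borel asymptotic dimension.

Fix $n$ and $r$, and let $d$ be the path metric of $T_n$. Choose a Borel function $c:X\to\{0,\dots,s\}$ which is $nr$-separated for $G$. Since $\rho\le nd$, it is $r$-separated for $T_n$. For the rest of the proof, $r$-components are taken in $T_n$.

For $x\in X$, let $o(x)$ be the least point in the $r$-component of $c$ containing $x$, and let
\[
k(x)=\lfloor d(x,o(x))/r\rfloor.
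\]
Consider the Borel function $x\mapsto(c(x),\,k(x)\bmod 2)$, which takes at most $2s+2$ values. Let $D$ be one of its $r$-components. The function $o$ is constant on $D$, and we root the $T_n$-component of $D$ at its value.

The function $k$ is also constant on $D$, since points whose values of $k$ differ by at least $2$ are more than $r$ apart. Call this constant $k_0$. Two points of depth at least $k_0r$ which are within distance $r$ have the same ancestor at depth $\max(0,(k_0-1)r)$. So all points of $D$ share this ancestor, and $D$ has diameter at most $4r$.
\end{proof}

\section{Tame graphs}

A \textbf{cycle} in a graph is a finite set of edges in which every vertex has even degree. We add finite sets of edges modulo $2$. A cycle is \textbf{$r$-small} if any two of its vertices are within distance $r$ in the graph.

\begin{defn}
A connected graph is \textbf{$r$-tame} if for every cycle $z$ and every finite set $F$ of vertices, there is a cycle $z'$, possibly empty, such that
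\begin{enumerate}
\item $z'$ has no vertex in $F$;
\item $z+z'$ is a sum of $r$-small cycles.
\end{enumerate}
\end{defn}

An $r$-tame graph is $r'$-tame for every $r'\ge r$. Recall that a connected graph is \textbf{one-ended} if deleting any finite set of vertices leaves exactly one infinite component.

We give three sources of tame graphs.

\begin{prop}\label{tame-fp}
Let $\Gamma=\langle S\mid R\rangle$ be a finite presentation, and let $H\le\Gamma$ be finitely generated. Then the Schreier graph of $\Gamma\car\Gamma/H$ is $r$-tame for some $r$.
\end{prop}
\begin{proof}
Consider the cover of the presentation complex corresponding to $H$. Its fundamental group is $H$. So the mod $2$ homology of its $1$-skeleton is generated by the lifts of the relators, together with finitely many loops representing generators of $H$. Let $r$ bound the lengths of all of these closed walks.

The Schreier graph is obtained from the $1$-skeleton by deleting loops and merging parallel edges, and each of its cycles lifts to the $1$-skeleton. So each of its cycles is a sum of $r$-small cycles, and we can always take $z'$ to be empty.
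\end{proof}

\begin{prop}\label{tame-product}
Let $P$ and $Q$ be infinite connected graphs. Then the Cartesian product $P\boxprod Q$ is $2$-tame and one-ended.
\end{prop}
\begin{proof}
The product of an edge of $P$ and an edge of $Q$ is a $2$-small cycle, which we call a square.

Let $z$ be a cycle, and fix a vertex $q_0$ of $Q$. Adding squares along a path from $q$ to $q_0$ replaces an edge in $P\times\{q\}$ by its copy in $P\times\{q_0\}$, together with edges in the $Q$-direction. So modulo squares we can assume that all $P$-direction edges of $z$ lie in $P\times\{q_0\}$.

In a fiber $\{p\}\times Q$, the edges of $z$ now have even degree at every vertex except possibly $(p,q_0)$. The number of vertices of odd degree is even, so these edges form a cycle. Thus $z$ is a sum of cycles, each of which lies in one fiber of $P\boxprod Q$. Adding squares slides such a cycle to any parallel fiber. Since both factors are infinite, some parallel fiber misses a given finite set. This proves tameness.

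Every finite set of vertices lies in a product $F_1\times F_2$ of finite sets. The complement of $F_1\times F_2$ is the union of the fibers $\{p\}\times Q$ for $p\notin F_1$ and the fibers $P\times\{q\}$ for $q\notin F_2$. Each fiber of the first kind meets each fiber of the second kind, so the complement is connected. It is also cofinite, so $P\boxprod Q$ is one-ended.
\end{proof}

\begin{defn}
Let $G_0\subseteq G_1\subseteq\cdots$ be Borel graphs on $X$. Their \textbf{telescope} is the Borel graph on $X\times\N$ with a \textbf{vertical} edge from $(x,n)$ to $(x,n+1)$ for all $x$ and $n$, and a \textbf{horizontal} edge from $(x,n)$ to $(y,n)$ whenever $x\mathrel{G_n}y$.
\end{defn}

The components of the telescope are the sets $C\times\N$, where $C$ is a class of $\bigcup_nE_{G_n}$. The telescope of the constant sequence $G,G,\dots$ is $G\boxprod\N$.

\begin{prop}\label{tame-telescope}
Every component of a telescope is $2$-tame and one-ended.
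\end{prop}
\begin{proof}
Let $z$ be a cycle and $F$ a finite set in a component $C\times\N$. Choose $m$ above every level met by $z$ or $F$.

Each horizontal edge forms a $2$-small cycle with its copy one level higher and two vertical edges. By adding such cycles to $z$, we obtain a cycle $z'$ whose horizontal edges are at level $m$ and whose vertical edges do not go above level $m$. Then $z'$ has no vertical edges, since the lower endpoint of a lowest one would have degree $1$. So $z'$ misses $F$.

The set $C\times[m,\infty)$ is connected and misses $F$. If $x$ is not the first coordinate of a point of $F$, then $\{x\}\times\N$ misses $F$ and meets this set. So all but finitely many vertices outside $F$ lie in one component.
\end{proof}

\section{Two-colorings and hyperfiniteness}

For this section, fix a Borel graph $G$ on $X$ with path metric $\rho$.

\begin{defn}
Let $c:X\to\{0,1\}$ be $r$-separated. The \textbf{component graph} of $c$ is the graph whose vertices are the $r$-components of $c$, with distinct $C$ and $D$ adjacent iff $\rho(C,D)\le r$.
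\end{defn}

The component graph is locally finite, because $B_r(C)$ is finite for each vertex $C$. Its connected components correspond to those of $G$.

\begin{prop}\label{forest}
Suppose that every component of $G$ is $r$-tame, and let $c:X\to\{0,1\}$ be $r$-separated. Then the component graph $K$ of $c$ is acyclic.
\end{prop}
\begin{proof}
Let $\pi(x)$ be the $r$-component of $x$. When $\rho(x,y)\le r$, define
\[
[x,y]=
\begin{cases}
\text{the edge }\{\pi(x),\pi(y)\}\text{ of }K & \text{if }\pi(x)\ne\pi(y),\\
0 & \text{otherwise.}
\end{cases}
\]
For a finite set $z$ of edges of $G$, let $\pi_*z=\sum_{\{x,y\}\in z}[x,y]$, computed modulo $2$. The map $\pi_*$ is additive.

Since there are only two colors, a set of diameter at most $r$ meets at most two $r$-components. This has two consequences.
\begin{enumerate}
\item[(a)] If $z$ is an $r$-small cycle, then $\pi_*z=0$. Indeed, the vertices of $z$ lie in at most two $r$-components, and a cycle has an even number of edges across any partition of its vertices into two parts.
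\item[(b)] If $\gamma$ is a geodesic from $x$ to $y$ and $\rho(x,y)\le r$, then $\pi_*\gamma=[x,y]$. Indeed, the vertices of $\gamma$ lie in at most two $r$-components, and $\gamma$ passes between them an odd number of times iff $\pi(x)\ne\pi(y)$.
\end{enumerate}

Next we show that $\pi_*z=0$ for every cycle $z$ in a component of $G$. Let $F$ be the union of the $r$-components which are endpoints of edges of $\pi_*z$. This set is finite because $c$ is $r$-separated. By tameness and (a), there is a cycle $z'$ with no vertex in $F$ such that $\pi_*z'=\pi_*z$. No edge of $\pi_*z'$ has an endpoint contained in $F$, while every edge of $\pi_*z$ does. So $\pi_*z=0$.

Now suppose that $K$ contains a circuit. Any two points of an $r$-component are joined within it by steps of length at most $r$. So there is a closed sequence $x_0,x_1,\dots,x_m=x_0$ with $\rho(x_i,x_{i+1})\le r$ such that $\sum_{i<m}[x_i,x_{i+1}]$ is the edge set of the circuit. Join consecutive points by geodesics, and let $z$ be their sum. Then $z$ is a cycle, and by (b), $\pi_*z$ is the edge set of the circuit. This is a contradiction.
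\end{proof}

We can now prove a version of Theorem~\ref{main-hyp} for graphs.

\begin{thm}\label{tame-hyp}
Suppose that $\asi(G)\le 1$, and that every component of $G$ is $r$-tame for some $r$, which may depend on the component. Then $G$ is hyperfinite.
\end{thm}
\begin{proof}
Let $X_r$ be the union of the components which are $r$-tame but not $r'$-tame for any $r'<r$. These sets form a partition of $X$ into invariant Borel sets.

Fix a Borel $r$-separated function $c_r:X_r\to\{0,1\}$. Its component graph $K_r$ is acyclic by Proposition~\ref{forest}. Define a Borel graph on $X_r$ as follows. In each $r$-component of $c_r$, join the least point to every other point. Also join the least points of any two $r$-components which are adjacent in $K_r$. This graph is a copy of $K_r$ with leaves attached, so it is acyclic, and it has the same components as $G$ on $X_r$.

The union over all $r$ is an acyclic Borel graph $T$ with $E_T=E_G$. So $G$ is hyperfinite by Proposition~\ref{treeable}.
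\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-hyp}]
In case (1), apply Proposition~\ref{tame-fp} to each orbit. In case (2), both factors are finitely generated, and we generate $\Gamma$ by the union of finite generating sets for them. Each component of the Schreier graph is then a product of two infinite Cayley graphs, so Proposition~\ref{tame-product} applies. In both cases we conclude by Theorem~\ref{tame-hyp}.
\end{proof}

When the components are one-ended, the tree has a direction, and one coloring is enough.

\begin{thm}\label{tame-toast}
Suppose that every component of $G$ is $r$-tame and one-ended, and that there is a Borel $r$-separated function $c:X\to\{0,1\}$. Then $G$ has an $r$-toast. In particular, $G$ is hyperfinite.
\end{thm}
\begin{proof}
By Proposition~\ref{forest}, the component graph $K$ of $c$ is a forest. Each of its trees is infinite and locally finite.

Fix a component $Y$ of $G$ and a vertex $C\subseteq Y$ of $K$. Deleting $C$ splits its tree into finitely many branches, at least one of which is infinite. No edge of $G$ joins $r$-components in different branches. So the union of each branch is a union of components of $G$ restricted to $Y\setminus C$. There are only finitely many such components, and exactly one is infinite. Hence exactly one branch is infinite.

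Let $p(C)$ be the neighbor of $C$ in the infinite branch. This orients each tree toward its unique end. Every edge of $K$ has the form $\{C,p(C)\}$, every vertex has finitely many descendants, and any finitely many vertices of one tree have a common ancestor. Let
\[
A_C=\bigcup\{D: p^n(D)=C\text{ for some }n\ge0\}.
\]
These finite sets form a Borel family, which satisfies (T1).

We check (T2). A point within distance $r$ of a vertex $D$ of $K$ lies in $D$ or in a neighbor of $D$. Therefore $B_r(A_C)\subseteq A_{p(C)}$, and so $B_r(A_C)\subseteq A_D$ whenever $D$ is a proper ancestor of $C$. If neither of $C$ and $D$ is an ancestor of the other, then no descendant of $C$ is equal or adjacent to a descendant of $D$. In this case $\rho(A_C,A_D)>r$.

The last claim follows from Proposition~\ref{toast-basic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-toast}]
A change of finite generating set changes distances by a bounded factor, which affects only the value of $r_0$. So by Propositions~\ref{tame-fp} and~\ref{tame-product}, we can assume that the Cayley graph is one-ended and $r_0$-tame.

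Part (1) is now Theorem~\ref{tame-toast}. If the index is at most $1$, then the same theorem gives an $r$-toast for every $r\ge r_0$, and hence for every $r$. The converse in (2) is Proposition~\ref{toast-basic}.
\end{proof}

\begin{rmk}
One-endedness cannot be removed from Theorem~\ref{tame-toast}. Start with an acyclic Borel graph which is not hyperfinite, such as the Schreier graph of the free part of the shift of the free group on two generators. Replace each edge by a path of length $4r+2$. The result is acyclic, hence $r$-tame, and it is not hyperfinite. However, the indicator function of the $r$-neighborhood of the original vertices is $r$-separated.
\end{rmk}

\section{Products with a ray}

An arbitrary Borel graph need not be tame, but its product with a ray is tame by Proposition~\ref{tame-telescope}. We first show that taking this product keeps the index finite.

\begin{prop}\label{telescope-index}
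Let $G_0\subseteq G_1\subseteq\cdots$ be Borel graphs on $X$ with $\asi(G_n)\le s$ for all $n$. Then their telescope has index at most $2s+1$.
\end{prop}
\begin{proof}
Fix $r$. For each $k\in\N$, choose a Borel function $c_k:X\to\{0,\dots,s\}$ which is $r$-separated for $G_{(k+2)r}$. For $kr\le n<(k+1)r$, give $(x,n)$ the color $(k\bmod 2,\,c_k(x))$.

Suppose that $(x,n)$ and $(y,m)$ have the same color and are within distance $r$. Then $n$ and $m$ lie in the same interval $[kr,(k+1)r)$. A shortest path between the two points stays below level $(k+2)r$, so $x$ and $y$ are within distance $r$ in $G_{(k+2)r}$. Thus every $r$-component is contained in $C\times[kr,(k+1)r)$ for some $k$ and some $r$-component $C$ of $c_k$. So it is finite.
\end{proof}

\begin{thm}\label{ray-equiv}
For a Borel graph $G$ on $X$, the following are equivalent:
\begin{enumerate}
\item $G$ has toast;
\item $G\boxprod\N$ has toast;
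\item $\asi(G\boxprod\N)\le1$.
\end{enumerate}
\end{thm}
\begin{proof}
\leavevmode
\begin{itemize}
\item (1 $\implies$ 2): Let $\T$ be an $r$-toast for $G$. Over each finite component $C$ of $G$, take the sets $C\times[0,rk]$ for $k\ge1$. Over the infinite components, take the sets
\[
A'=A\times[0,r|A|],\qquad A\in\T.
\]
The members of $\T$ containing a given finite subset of an infinite component have unbounded size, so (T1) holds.

Condition (T2) is clear over the finite components. Let $A,B\in\T$ be distinct sets in an infinite component. If they are more than $r$ apart, then so are $A'$ and $B'$. If $B_r(A)\subseteq B$, then $|B|\ge|A|+1$, and so $B_r(A')\subseteq B'$.

\item (2 $\implies$ 3): This is Proposition~\ref{toast-basic}.

\item (3 $\implies$ 1): Fix $r\ge2$. By Proposition~\ref{tame-telescope} and Theorem~\ref{tame-toast}, the graph $G\boxprod\N$ has an $r$-toast $\T$. The map $x\mapsto(x,0)$ is an isometric embedding of $G$ into $G\boxprod\N$. So the nonempty sets of the form $\{x:(x,0)\in A\}$ with $A\in\T$ form an $r$-toast for $G$.\qedhere
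\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-ray}]
The first claim is part of Theorem~\ref{ray-equiv}.

Suppose that Question~\ref{qn-gap} has a positive answer, and let $\asi(G)<\infty$. Then $\asi(G\boxprod\N)<\infty$ by Proposition~\ref{telescope-index}, so $\asi(G\boxprod\N)\le1$. By Theorem~\ref{ray-equiv}, $G$ has toast, and by Proposition~\ref{toast-basic} it is hyperfinite.

Conversely, if every Borel graph of finite index has toast, then every such graph has index at most $1$ by Proposition~\ref{toast-basic}.
\end{proof}

In particular, to answer Question~\ref{qn-gap} negatively, it would be enough to find a Borel graph of finite index without toast. A positive answer would extend Theorem~\ref{union} from finite dimension to finite index:

\begin{cor}
Suppose that Question~\ref{qn-gap} has a positive answer. If $G_0\subseteq G_1\subseteq\cdots$ are Borel graphs on $X$, each of finite asymptotic separation index, then $\bigcup_nE_{G_n}$ is hyperfinite.
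\end{cor}
\begin{proof}
By assumption, each $G_n$ has index at most $1$. So the telescope has finite index by Proposition~\ref{telescope-index}, and hence index at most $1$. It is hyperfinite by Proposition~\ref{tame-telescope} and Theorem~\ref{tame-toast}. The restriction of its connectedness relation to $X\times\{0\}$ is a copy of $\bigcup_nE_{G_n}$.
\end{proof}

\end{document}
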